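\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of finite jet determination]
{A short proof of finite jet determination for local analytic CR automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt, Lamel and Zaitsev proved that the local biholomorphisms
preserving a Levi-nonflat real-analytic hypersurface in $\C^2$ are
determined, at each of its points, by a jet of finite order. We give a
short self-contained proof that treats points of finite and of infinite
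type alike. A formal logarithm makes the problem linear, and the linear
problem is solved by Cramer's rule and a count of dimensions.

The same argument gives finite jet determination at every point of a
connected, holomorphically nondegenerate, real-analytic generic
submanifold of any codimension that is of finite type somewhere.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The model for jet determination in several complex variables is the
theorem of {\sc H.~Cartan} \cite{CaH35} that two automorphisms of a
bounded domain coincide as soon as they have the same $1$-jet at one
interior point. For local biholomorphisms preserving a
Levi-nondegenerate real-analytic hypersurface, $2$-jets suffice, by the
work of {\sc E.~Cartan} \cite{Ca32}, {\sc N.~Tanaka} \cite{Ta62} and
{\sc S.-S.~Chern} and {\sc J.K.~Moser} \cite{CM74}. At the other
extreme, the Levi-flat hypersurface $\{\mathrm{Im}\,w=0\}\subset\C^2$ is
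preserved by all the maps $(z+z^{k+1},w)$, $k\ge1$, so that no finite
jet is enough.

In $\C^2$, the points of finite type were settled by {\sc
M.S.~Baouendi}, {\sc P.~Ebenfelt} and {\sc L.P.~Rothschild}
\cite{BER00}. The complete answer, which includes the points of infinite
type, is due to {\sc P.~Ebenfelt}, {\sc B.~Lamel} and {\sc D.~Zaitsev}
\cite[Theorem~1.1]{ELZ03}:

\begin{Thm}\label{main}
Suppose that the real-analytic hypersurface $M\subset\C^2$ is not
Levi-flat in any neighborhood of $p\in M$. Then there is an integer $k$
with the following property: any two germs $H^1,H^2$ at $p$ of local
biholomorphisms that map $M$ into $M$ and satisfy $j^k_pH^1=j^k_pH^2$
are equal.
\end{Thm}

The maps are not required to fix $p$. A real-analytic CR automorphism
extends to a local biholomorphism \cite{To66}, and its $k$-jet
determines that of the extension. Hence, as in \cite{ELZ03}, one obtains:

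\begin{Cor}
For $M$, $p$ and $k$ as in Theorem~\ref{main}, germs at $p$ of
real-analytic CR automorphisms of $M$ are determined by their $k$-jets
at $p$.
\end{Cor}

The proof in \cite{ELZ03} separates finite from infinite type. In the
latter case it combines a parametrization of jets along the Segre
variety of $p$, the singular complete systems of {\sc Ebenfelt}, and a
determination theorem for nonlinear singular differential equations.
{\sc Lamel} and {\sc N.~Mir} \cite{LM07} later gave a uniform treatment
by blowing up $M$, valid for generically Levi-nondegenerate
hypersurfaces in $\C^N$. It shortens the construction of the complete
system, but still relies on the theorem on singular equations from
\cite{ELZ03}. {\sc R.~Juhlin} \cite{Ju09} extended Theorem~\ref{main} to
all holomorphically nondegenerate hypersurfaces. See \cite{LM22} for a
survey.

The purpose of this paper is to prove Theorem~\ref{main} without any of
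these tools. There are two steps. In \S\ref{sec-lin} we show that the
\emph{formal} infinitesimal automorphisms of $M$ at $p$ span a space of
dimension at most $12$, so that they have only finitely many orders of
vanishing. In \S\ref{sec-log} we show that if $H\ne\id$ is an
automorphism tangent to the identity, then the order of $H-\id$ is one
of these orders, namely that of $\log H$.

The ingredients have well-known antecedents. The formal logarithm is
classical in local dynamics, and the relation between finite dimension
and finite determination for groups of formal diffeomorphisms is studied
by {\sc J.~Rib\'on} \cite{Ri18}. Lemma~\ref{reflection} below is a
linear version of the reflection identities that are iterated along
Segre sets in \cite{BER98} and \cite{Z97}. For \emph{convergent}
infinitesimal automorphisms, finite dimensionality is due to {\sc
N.~Stanton} \cite{St96} (see \cite{BER98} for higher codimension), and it
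can be checked at a nondegenerate point near $p$. This does not cover
$\log H$, which is only a formal series and cannot be evaluated at such
a point. We get around this by keeping the nearby point as an
indeterminate, much as in the classical Wronskian bound for the
solutions of a linear differential equation.

Our proof limits the number of possible orders but not their size. No
bound on $k$ independent of $M$ exists, by examples of {\sc
R.T.~Kowalski} \cite{Ko02} and {\sc Zaitsev} \cite{Z02}. The paper
\cite{ELZ03} also contains a separate theorem, on parametrization by
$2$-jets at points of finite type, which we neither use nor reprove.

The argument is not tied to $\C^2$. With two standard facts about
nondegeneracy and Segre sets, it also yields:

\begin{Thm}\label{general}
Let $M\subset\C^N$ be a connected real-analytic generic submanifold that
is holomorphically nondegenerate and of finite type at some point. Then
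the conclusion of Theorem~\ref{main} holds at every point $p\in M$.
\end{Thm}

This was known for $p$ outside a proper real-analytic subset
\cite{BER98}, for $p$ of finite type by {\sc Baouendi}, {\sc Mir} and
{\sc Rothschild} \cite{BMR02}, and for hypersurfaces \cite{Ju09}. We are
not aware of an earlier proof at points of infinite type in higher
codimension. Theorem~\ref{general} is proved in \S\ref{sec-general},
which is not needed for Theorem~\ref{main}.

\section{Preliminaries}\label{sec-prelim}

For a formal power series $f$, we write $\bar f$ for the series with
conjugate coefficients. If $f$ is scalar or vector valued, $\ord f$ is
the lowest degree occurring in $f$, and $j^rf$ is the column of all
partial derivatives of order at most $r$ of the components of $f$.

Let $(M,p)$ be as in Theorem~\ref{main}. By the implicit function
theorem, there are affine coordinates $Z=(z,w)$ centered at $p$ in which
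$M$ is given by $w=Q(z,\bar z,\bar w)$, with $Q$ holomorphic near $0$
and $Q(0)=0$. We put $\zeta=(\chi,\tau)$. Unless other arguments are
shown, $Q$ and its derivatives are evaluated at $(z,\zeta)$. If a local
biholomorphism $H=(F,G)$ fixes $0$ and maps $M$ into $M$, then
complexification gives
\begin{equation}\label{map}
G(z,Q)=Q\big(F(z,Q),\bar H(\zeta)\big).
\end{equation}
The function $Q(z,\bar z,\bar w)-w$ is a nonvanishing multiple of a real
defining function of $M$, and its Levi determinant is
\[
\det\begin{pmatrix}0&Q_\chi&Q_\tau\\ Q_z&Q_{z\chi}&Q_{z\tau}\\ -1&0&0\end{pmatrix}
\]
at $\zeta=\bar Z$. Since $M$ is not Levi-flat near $0$, it follows that
\begin{equation}\label{levi}
\Delta:=Q_\chi Q_{z\tau}-Q_\tau Q_{z\chi}\not\equiv0 .
\end{equation}

A \emph{formal infinitesimal automorphism} of $M$ at $0$ is a pair
$X=(a,b)\in\C[[Z]]^2$ that satisfies the linearization of \eqref{map} at
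the identity,
\begin{equation}\label{lin}
b(z,Q)-Q_z\,a(z,Q)=Q_\chi\,\bar a(\zeta)+Q_\tau\,\bar b(\zeta).
\end{equation}
We denote the real vector space of all such $X$ by $\g$.

We shall need one standard fact about substitution in power series.

\begin{Lem}\label{subst}
Let $\varphi\colon(\C^\mu,0)\to(\C^\nu,0)$ be a holomorphic germ whose
Jacobian matrix $\varphi'$ has a $\nu\times\nu$ minor that is not
identically zero. If $f$ is a formal power series with
$f\circ\varphi=0$, then $f=0$.
\end{Lem}

\begin{proof}
The chain rule gives $(\nabla f\circ\varphi)\,\varphi'=0$. Since formal
power series form an integral domain, $\nabla f\circ\varphi=0$. By
induction, $(\partial^\alpha f)\circ\varphi=0$ for all $\alpha$, and in
particular $\partial^\alpha f(0)=0$.
\end{proof}

\section{Infinitesimal automorphisms along Segre varieties}\label{sec-lin}

This section is devoted to the following bound.

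\begin{Thm}\label{dim}
Any $13$ elements of $\g$ are linearly dependent over $\C$.
\end{Thm}

We first express $X$ at one point of the Segre variety
$\{w=Q(z,\zeta)\}$ linearly in terms of the $2$-jet of $X$ at another.
All computations take place in fields of fractions of formal power
series, where we may divide by $\Delta$ even if $\Delta(0)=0$.

\begin{Lem}\label{reflection}
There is a $2\times12$ matrix $C(z,z',\zeta)$ of quotients of power
series, depending only on $Q$, such that every $X\in\g$ satisfies
\begin{equation}\label{two-point}
X\big(z,Q(z,\zeta)\big)=C(z,z',\zeta)\,(j^2X)\big(z',Q(z',\zeta)\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $u(z,\zeta)$ be the common value of the two sides of \eqref{lin}.
From the right-hand side, $u=Q_\chi\bar a+Q_\tau\bar b$ and
$u_z=Q_{z\chi}\bar a+Q_{z\tau}\bar b$. Cramer's rule gives
\[
\bar a(\zeta)=\frac{Q_{z\tau}u-Q_\tau u_z}{\Delta},\qquad
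\bar b(\zeta)=\frac{Q_\chi u_z-Q_{z\chi}u}{\Delta}.
\]
Insert the left-hand side of \eqref{lin} for $u$. This expresses
$\bar X(\zeta)$ linearly in terms of $(j^1X)(z,Q)$. Differentiating once
in $\chi$ and once in $\tau$, separately, we obtain
\begin{equation}\label{A}
(j^1\bar X)(\zeta)=A(z,\zeta)\,(j^2X)(z,Q)
\end{equation}
with a matrix $A$ that depends only on $Q$.

Next, the vector field $T=Q_\chi\partial_\tau-Q_\tau\partial_\chi$
annihilates $z$ and $Q$, hence also $a(z,Q)$ and $b(z,Q)$, while
$TQ_z=\Delta$. The left-hand side of \eqref{lin} therefore shows that
\[
a(z,Q)=-\frac{Tu}{\Delta},\qquad b(z,Q)=u-Q_z\frac{Tu}{\Delta}.
\]
Inserting the right-hand side of \eqref{lin} for $u$, we obtain
\begin{equation}\label{B}
X(z,Q)=B(z,\zeta)\,(j^1\bar X)(\zeta)
\end{equation}
with a matrix $B$ that depends only on $Q$. Now rename $z$ as $z'$ in
\eqref{A}, which leaves its left-hand side unchanged, and substitute in
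\eqref{B}. This gives \eqref{two-point} with $C=B(z,\zeta)A(z',\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Let $X_1,\dots,X_{13}\in\g$. The columns $(j^2X_i)(Z')$ have $12$
entries each, all in the integral domain $\C[[Z']]$. Hence there are
$\lambda_i\in\C[[Z']]$, not all zero, such that
\[
\sum_i\lambda_i(Z')\,(j^2X_i)(Z')=0 .
\]
Put $Z'=(z',Q(z',\zeta))$ and multiply on the left by $C$. By
\eqref{two-point}, the series
\[
f(Z,Z'):=\sum_i\lambda_i(Z')\,X_i(Z)
\]
satisfies $f\circ\varphi=0$, where
$\varphi(z,z',\zeta)=\big(z,Q(z,\zeta),z',Q(z',\zeta)\big)$. Up to sign,
the Jacobian determinant of $\varphi$ is
\[
Q_\chi(z',\zeta)\,Q_\tau(z,\zeta)-Q_\tau(z',\zeta)\,Q_\chi(z,\zeta).
\]
It is not identically zero, because its $z$-derivative at $z'=z$ is
$\Delta$. So $f=0$ by Lemma~\ref{subst}. Choose a monomial in $Z'$ that
occurs in some $\lambda_i$. Its coefficient in $f$ is a nontrivial
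$\C$-linear combination of the $X_i$ that vanishes.
\end{proof}

\section{Finite jet determination in $\C^2$; proof of Theorem~\ref{main}}
\label{sec-log}

It remains to pass from automorphisms to infinitesimal automorphisms.

\begin{Pro}\label{log}
Let $H\ne\id$ be a germ at $0$ of a local biholomorphism mapping $M$
into $M$, and suppose that $m:=\ord(H-\id)\ge2$. Then $\g$ contains an
element of order $m$.
\end{Pro}

\begin{proof}
Define a linear operator on power series by $\delta f:=f\circ H-f$.
Since $m\ge2$, Taylor's formula gives $\ord\delta f\ge\ord f+1$. Thus
$\ord\delta^j(\id)\ge m+j-1$ for $j\ge1$, and
\[
H_t:=\sum_{j\ge0}\binom tj\,\delta^j(\id),\qquad t\in\R,
\]
is a formal map without constant term, each of whose coefficients is a
polynomial in $t$. For $t=0,1,2,\dots$, the map $H_t=(1+\delta)^t(\id)$
is the $t$-th iterate of $H$, and so it satisfies \eqref{map}. When
$H_t$ is inserted in \eqref{map}, each Taylor coefficient of either side
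is a polynomial in $t$. Therefore $H_t$ satisfies \eqref{map} for all
real $t$.

Differentiate this identity in $t$ at $t=0$, coefficient by coefficient.
Since $H_0=\id$, the result is \eqref{lin} for
\[
X:=\frac{\partial H_t}{\partial t}\Big|_{t=0}
=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,\delta^j(\id).
\]
The first term of this sum is $H-\id$, and all the others have order
greater than $m$. Hence $X\in\g$ and $\ord X=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Nonzero series of pairwise different orders are linearly independent
over $\C$. By Theorem~\ref{dim}, the nonzero elements of $\g$ therefore
have only finitely many orders. Let $k\ge1$ be an upper bound for them.

Suppose that $H^1$ and $H^2$ map $M$ into $M$ and have the same $k$-jet
at $p=0$. Being a local diffeomorphism, $H^1$ maps the germ $(M,0)$ onto
the germ of $M$ at $H^1(0)=H^2(0)$. So $H:=(H^1)^{-1}\circ H^2$ maps $M$
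into $M$, and $\ord(H-\id)>k$. If $H\ne\id$, Proposition~\ref{log} gives
a nonzero element of $\g$ of order greater than $k$, which is
impossible. Hence $H^1=H^2$.
\end{proof}

\begin{Rem}
The convergence of $H$ was never used. The same $k$ thus works for the
group of all formal invertible maps that satisfy \eqref{map}.
\end{Rem}

\section{Finite jet determination in arbitrary codimension; proof of
Theorem~\ref{general}}\label{sec-general}

Let $M$ be as in Theorem~\ref{general}, of codimension $d$, and put
$n=N-d$. In suitable affine coordinates $Z=(z,w)\in\C^n\times\C^d$
centered at $p$, it is again given by $w=Q(z,\bar Z)$. Now $Q(z,\zeta)$
is $\C^d$-valued, $\zeta=(\chi,\tau)\in\C^n\times\C^d$, and $Q_\tau(0)$
is invertible. We define $\g\subset\C[[Z]]^N$ by \eqref{lin}, reading
$Q_z$, $Q_\chi$ and $Q_\tau$ as matrices. The arguments of
\S\ref{sec-log} do not depend on the dimensions, so
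Theorem~\ref{general} follows from this substitute for
Theorem~\ref{dim}.

\begin{Thm}\label{dim-general}
The complex linear span of $\g$ is finite dimensional.
\end{Thm}

Recall that the Segre variety of a point $Z$ is
$\{(z',w'):w'=Q(z',\bar Z)\}$. The Segre sets at $q\in M$ are the germs
$N_0=\{q\},N_1,N_2,\dots$, where $N_{j+1}$ is the union of the Segre
varieties of the points of $N_j$. In place of \eqref{levi} we use two
facts from \cite{BER96}; see also \cite[\S1]{BER98} and
\cite[Chapters~10 and~11]{BER99}.
\begin{enumerate}
\item[(a)] A connected holomorphically nondegenerate $M$ is, for some
$l$, $l$-nondegenerate on a dense open subset. At such a point $Z$ near
$0$, the rows of the matrices $(\partial_z^\alpha Q_\zeta)(z,\bar Z)$,
$|\alpha|\le l$, span $\C^N$.
\item[(b)] If a connected $M$ is of finite type at one point, then its
points of finite type are dense. At each of them, the natural
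parametrization of $N_j$ has generic rank $N$ for all $j\ge d+1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{dim-general}]
Below, all matrices have quotients of power series as entries and are
independent of $X\in\g$. The right-hand side of \eqref{lin} is
$Q_\zeta\bar X(\zeta)$. Apply $\partial_z^\alpha$ to \eqref{lin} for all
$|\alpha|\le l$. By (a), the resulting linear system for $\bar X(\zeta)$
has an $N\times N$ minor that is not identically zero. Solving by
Cramer's rule and differentiating in $\zeta$, we get, for every $r\ge0$,
\begin{equation}\label{Ar}
(j^r\bar X)(\zeta)=A_r(z',\zeta)\,(j^{r+l}X)\big(z',Q(z',\zeta)\big),
\end{equation}
where $z$ has been renamed $z'$. The conjugate identity is
\[
(j^rX)(Z)=\bar A_r(\chi,Z)\,(j^{r+l}\bar X)\big(\chi,\bar Q(\chi,Z)\big).
\]
Substitute in it the identity \eqref{Ar}, with $r+l$ in place of $r$ and
$\zeta=(\chi,\bar Q(\chi,Z))$. With the notation
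\[
S(Z,t):=\big(z',Q(z',\chi,\bar Q(\chi,Z))\big),\qquad t=(\chi,z')\in\C^{2n},
\]
the result has the form $(j^rX)(Z)=C_r(Z,t)\,(j^{r+2l}X)(S(Z,t))$. We
iterate this $s:=d+1$ times. Put $S_1:=S$,
\[
S_{j+1}(Z,t^1,\dots,t^{j+1}):=S\big(S_j(Z,t^1,\dots,t^j),t^{j+1}\big),
\]
and $\mathbf t=(t^1,\dots,t^s)$. Then
\begin{equation}\label{chain}
X(Z)=C(Z,\mathbf t)\,(j^{2ls}X)\big(S_s(Z,\mathbf t)\big).
\end{equation}
Since $Q_\tau(0)$ is invertible, all the substitutions just made are by
submersions at $0$. By Lemma~\ref{subst}, no denominator becomes zero.

Fix a polydisc about $0$ on which $S_s$ is holomorphic. For
$q=(z_q,w_q)\in M$ near $0$ and $t_q:=(\bar z_q,z_q)$ we have
$S(q,t_q)=q$, and the germ of $S_s(q,\cdot)$ at $(t_q,\dots,t_q)$ is the
natural parametrization of the Segre set $N_{2s}$ at $q$. By (b), we can
choose $q$ of finite type with $(q,t_q,\dots,t_q)$ in the polydisc, and
then $\partial S_s/\partial\mathbf t$ has an $N\times N$ minor that is
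not identically zero. Hence Lemma~\ref{subst} applies to
$\varphi(Z,\mathbf t):=(Z,S_s(Z,\mathbf t))$.

Finally, let $K$ be the number of entries of $j^{2ls}X$, and let
$X_0,\dots,X_K\in\g$. Choose $\lambda_i\in\C[[Z']]$, not all zero, with
$\sum_i\lambda_i\,j^{2ls}X_i=0$. By \eqref{chain}, the series
$f(Z,Z'):=\sum_i\lambda_i(Z')X_i(Z)$ satisfies $f\circ\varphi=0$, so
$f=0$. As in \S\ref{sec-lin}, the coefficient of a suitable monomial in
$Z'$ is a nontrivial $\C$-linear relation among the $X_i$. Thus the span
of $\g$ has dimension at most $K$.
\end{proof}

\end{document}
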